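\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[One test function for superlinear inequalities on graphs]{Superlinear elliptic inequalities on weighted graphs: a proof with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J61; Secondary 35R02, 35B53}
\keywords{Semi-linear elliptic inequality, weighted graph, volume growth, test function}

\begin{abstract}
Let $(V,\mu)$ be an infinite, connected, locally finite weighted graph and let $\sigma>1$. Gu, Huang and Sun proved, under an ellipticity condition $(p_0)$, that $\Delta u+u^\sigma\leq0$ has no nontrivial nonnegative solution if
\[
\mu(B(o,n))\lesssim n^{\frac{2\sigma}{\sigma-1}}(\ln n)^{\frac1{\sigma-1}}
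\]
for large $n$. We give a short proof in which the inequality is tested once, against an explicit function, and the result is estimated edge by edge. Condition $(p_0)$ is not needed. The same computation gives the criterion $\sum_n n^{2\sigma-1}\mu(B(o,n))^{1-\sigma}=\infty$, which Gu, Hao, Huang and Sun recently obtained by flow decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In what follows $(V,\mu)$ is an infinite, connected, locally finite weighted graph without loops or multiple edges. The weights $\mu_{xy}=\mu_{yx}\geq0$ are positive exactly when $x$ and $y$ are neighbors, written $x\sim y$. The measure and the Laplacian are given by
\[
\mu(x)=\sum_{y\sim x}\mu_{xy},\qquad \mu(A)=\sum_{x\in A}\mu(x),\qquad
\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}\big(u(y)-u(x)\big).
\]
We fix $o\in V$, write $d(x)$ for the graph distance from $o$ to $x$, and set
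\[
B(o,n)=\{x:\ d(x)\leq n\},\qquad A_j=\{x:\ 2^j\leq d(x)<2^{j+1}\}\quad(j\geq0).
\]
These sets are finite and nonempty, so $0<\mu(A_j)<\infty$. The symbol $\lesssim$ denotes an inequality up to a constant factor, $\approx$ denotes two such inequalities, and $t_+=\max\{t,0\}$.

The question we consider is which bounds on the volume of balls force every nonnegative solution of
\begin{equation}\label{Elliptic}
\Delta u+u^\sigma\leq0\quad\text{in }V
\end{equation}
to vanish, where $\sigma>1$.

The linear model for such a result is the volume test for parabolicity. If $\sum_n n/\mu(B(o,n))=\infty$, then all nonnegative superharmonic functions are constant (see \cite{W}, and \cite{CY} for quadratic growth on manifolds). The term $u^\sigma$ allows much faster growth. On complete manifolds, the sharp power and logarithmic exponents were found by Grigor'yan and Sun \cite{GS}, and an integral condition was conjectured by Grigor'yan, Sun and Verbitsky \cite{GSV}.

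On graphs, Gu, Huang and Sun \cite[Theorem 1.2]{GHS} proved nonexistence when
\begin{equation}\label{volume}
\mu(B(o,n))\lesssim n^{\frac{2\sigma}{\sigma-1}}(\ln n)^{\frac1{\sigma-1}}\qquad\text{for all large }n,
\end{equation}
assuming in addition condition $(p_0)$: there is $p_0>1$ with $\mu_{xy}\geq\mu(x)/p_0$ whenever $x\sim y$. Their proof compares the values of $u$ at neighboring vertices, combines two tests of \eqref{Elliptic}, and shows $u\in L^\sigma$ before concluding that $u\equiv0$. They conjectured that on any weighted graph it is enough to assume
\begin{equation}\label{series}
\sum_{n=1}^\infty\frac{n^{2\sigma-1}}{\mu(B(o,n))^{\sigma-1}}=\infty.
\end{equation}

Gu, Hao, Huang and Sun \cite[Corollary 1.7]{GHHS} proved this conjecture, and so removed $(p_0)$. They decompose the current of a Dirichlet Green function into paths, apply a Hardy inequality along each path, and estimate relative capacities. Qin and Sun \cite{QS} then settled the conjecture of \cite{GSV} on manifolds. They use two test functions and the chain rule to obtain a recursion for the mass of $u^\sigma$ in balls, and solve the recursion with a summation lemma. For related results on graphs, see \cite{MPS} for potentials, \cite{GHHSp} for the $p$-Laplacian, and \cite{C} for the fractional Laplacian.

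Our aim is a shorter proof of the theorem of \cite{GHS}. It rests on the following estimate.

\begin{theorem}\label{estimate}
Let $\sigma>1$ and let $u\geq0$ solve \eqref{Elliptic}. For all integers $0\leq m\leq M$,
\begin{equation}\label{mass}
\sum_{x\in B(o,2^m)}\mu(x)u(x)^\sigma\leq C\left(\sum_{j=m}^M\frac{4^{j\sigma}}{\mu(A_j)^{\sigma-1}}\right)^{-\frac1{\sigma-1}},
\end{equation}
where $C$ depends only on $\sigma$.
\end{theorem}

The results of \cite{GHS} and \cite{GHHS} quoted above follow in a few lines.

\begin{theorem}\label{mainresult}
Let $\sigma>1$. If \eqref{volume} or \eqref{series} holds for some $o\in V$, then every nonnegative solution of \eqref{Elliptic} is identically zero. Condition $(p_0)$ is not assumed.
\end{theorem}

\begin{remark}
The novelty claimed here is the proof. Theorem \ref{mainresult} is known, and on manifolds both a mass bound of the type \eqref{mass} and a criterion in terms of annuli appear in \cite[Section 3]{QS}.
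\end{remark}

The method is to add a bounded decreasing function of $u$ to a radial cutoff $\varphi$, and to test \eqref{Elliptic} with
\[
\psi=\big(\varphi+f(u)\big)_+^s.
\]
An edge gives a positive contribution only if $u$ and $\psi$ decrease along it in the same direction. In that direction $f(u)$ increases, so the drop of $\varphi$ controls the drops of both $u$ and $\psi$. Moreover, $u$ and $\psi$ are largest at the same endpoint, and the whole estimate can be written at that endpoint. This is why $(p_0)$ plays no role. Apart from summation by parts, we use only convexity and Young's inequality. No Green function, flow, energy estimate, second test or iteration is required.

Several ingredients are borrowed. Test functions that decrease in $u$ are classical in this subject \cite{MP,GS}. The averaging of cutoffs over dyadic scales comes from \cite{GS,GHS}. Bounded functions of the form $(1+u/k)^{-\alpha}$, with a level $k$ adapted to the scale, are familiar from the work of Kilpel\"ainen and Mal\'y \cite{KM}. Orienting edges by the values of the solution is a standard device, used for instance in \cite{HK,GHHS}. What we add is the particular sum $\varphi+f(u)$, with the same dyadic weights in both terms, and the resulting inequality \eqref{edge} on a single edge.

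Section \ref{sec2} contains the proof of Theorem \ref{estimate}, and Section \ref{sec3} deduces Theorem \ref{mainresult}. Section \ref{sec4}, which is independent of these proofs, gives a brief verification of the known sharpness of \eqref{volume}.

\section{Proof of Theorem \ref{estimate}}\label{sec2}

\begin{proof}[Proof of Theorem \ref{estimate}]
Put $\alpha=\frac{\sigma-1}2$ and $s=\frac\sigma\alpha>2$. The index $j$ runs over $m,\dots,M$, and all constants depend only on $\sigma$.

\medskip

Step 1. We define the test function. Let
\[
\lambda=\left(\sum_j\frac{4^{j\sigma}}{\mu(A_j)^{\sigma-1}}\right)^{-\frac1{\sigma-1}},\qquad
k_j=\frac{4^j\lambda}{\mu(A_j)},\qquad a_j=4^jk_j^{\sigma-1},
\]
so that
\begin{equation}\label{weights}
\sum_ja_j=1,\qquad \sum_jk_j^\sigma\mu(A_j)=\lambda\sum_ja_j=\lambda.
\end{equation}
With the usual cutoffs $h_j=\min\{1,(2-2^{-j}d)_+\}$, set
\[
\varphi=2\sum_ja_jh_j-1,\qquad f(t)=\sum_ja_j\Big(\frac{k_j}{k_j+t}\Big)^\alpha,\qquad
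w=\varphi+f(u),\qquad\psi=w_+^s.
\]
We have $\varphi\leq1$ everywhere, $\varphi=1$ on $B(o,2^m)$, and $\varphi=-1$ where $d\geq2^{M+1}$. Also $0<f\leq1$ on $[0,\infty)$. Hence $\psi$ has finite support, $0\leq\psi\leq2^s$, and $\psi\geq1$ on $B(o,2^m)$.

Multiply \eqref{Elliptic} by $\mu(x)\psi(x)$, sum over $x$, and group the two orientations of each edge. This gives
\begin{equation}\label{test}
I:=\sum_{x\in V}\mu(x)\psi(x)u(x)^\sigma\leq\sum_{x,y:\ u(x)>u(y)}\mu_{xy}\big(u(x)-u(y)\big)\big(\psi(x)-\psi(y)\big).
\end{equation}

\medskip

Step 2. We estimate a positive term on the right of \eqref{test}. So let $x\sim y$ satisfy $u(x)>u(y)$ and $\psi(x)>\psi(y)$. The numbers
\[
P=w(x)-w(y),\qquad Q=f(u(y))-f(u(x))
\]
are then positive, and $P+Q=\varphi(x)-\varphi(y)$. For each $j$, the difference $h_j(x)-h_j(y)$ is at most $2^{-j}$ if $x\in A_j$, and at most $0$ otherwise. Therefore $x\in A_j$ for exactly one $j\in\{m,\dots,M\}$, and $P+Q\leq2\cdot2^{-j}a_j$. It follows that
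\[
PQ\leq4^{-j}a_j^2=a_jk_j^{2\alpha}.
\]
The function $t\mapsto t_+^s$ is convex, and every term of $f$ is convex and decreasing. Keeping only the $j$-th term of $f$, we get
\[
\psi(x)-\psi(y)\leq s\,w(x)^{s-1}P,\qquad
u(x)-u(y)\leq\frac{(k_j+u(x))^{\alpha+1}}{\alpha\,a_jk_j^\alpha}\,Q,
\]
where $w(x)>0$ because $\psi(x)>0$. Multiply these two bounds and apply Young's inequality with the conjugate exponents $\frac s{s-1}=\frac\sigma{\alpha+1}$ and $s=\frac\sigma\alpha$:
\begin{align}
\big(u(x)-u(y)\big)\big(\psi(x)-\psi(y)\big)
&\leq w(x)^{s-1}\big(k_j+u(x)\big)^{\alpha+1}\cdot\frac s\alpha\,k_j^\alpha\notag\\
&\leq2^{-\sigma}\psi(x)\big(k_j+u(x)\big)^\sigma+C_1k_j^\sigma\notag\\
&\leq\tfrac12\psi(x)u(x)^\sigma+C_2k_j^\sigma.\label{edge}
\end{align}
The last line uses $(k+u)^\sigma\leq2^{\sigma-1}(k^\sigma+u^\sigma)$ and $\psi\leq2^s$.

The right side of \eqref{edge} is nonnegative and does not involve $y$. Since $\sum_y\mu_{xy}=\mu(x)$, we conclude from \eqref{test} and \eqref{weights} that
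\[
I\leq\tfrac12I+C_2\sum_jk_j^\sigma\mu(A_j)=\tfrac12I+C_2\lambda.
\]
As $I$ is a finite sum, $I\leq2C_2\lambda$. This proves \eqref{mass}, because $\psi\geq1$ on $B(o,2^m)$.
\end{proof}

\section{Proof of Theorem \ref{mainresult}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{mainresult}]
Note that $A_j\subset B(o,n)$ for $n\geq2^{j+1}$. Under \eqref{volume}, this gives
\[
\frac{4^{j\sigma}}{\mu(A_j)^{\sigma-1}}\gtrsim\frac1j\qquad\text{for all large }j.
\]
Under \eqref{series}, we use instead
\[
\frac{4^{j\sigma}}{\mu(A_j)^{\sigma-1}}\geq4^{-2\sigma}\sum_{2^{j+1}\leq n<2^{j+2}}\frac{n^{2\sigma-1}}{\mu(B(o,n))^{\sigma-1}}.
\]
In either case $\sum_j4^{j\sigma}\mu(A_j)^{1-\sigma}=\infty$. Letting $M\to\infty$ in \eqref{mass} shows that $u=0$ on $B(o,2^m)$. Since $m$ is arbitrary, $u\equiv0$.
\end{proof}

\section{An example}\label{sec4}

It was shown in \cite[Section 4]{GHS} that the exponents in \eqref{volume} cannot be increased. We use essentially the same weighted tree. The solution is taken to be a Green potential, in the spirit of \cite{GSV}, which avoids Taylor expansions.

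\begin{theorem}[\cite{GHS}]
Let $\sigma>1$, $\varepsilon>0$ and $N\geq2$. The homogeneous tree $\mathbb T_N$ of degree $N$ carries a weight $\mu$ such that
\[
\mu(B(o,n))\approx n^{\frac{2\sigma}{\sigma-1}}(\ln n)^{\frac1{\sigma-1}+\varepsilon}\qquad(n\geq2)
\]
and \eqref{Elliptic} has a positive solution.
\end{theorem}

\begin{proof}
Let $D_n=\{x:\ d(x)=n\}$ and $\beta=\frac1{\sigma-1}+\varepsilon$. Put $b_{-1}=0$ and
\[
b_n=(n+2)^{\frac{\sigma+1}{\sigma-1}}\big(\ln(n+2)\big)^\beta\qquad(n\geq0).
\]
Divide the weight $b_n$ equally among the edges joining $D_n$ to $D_{n+1}$. Then $\mu(D_n)=b_{n-1}+b_n$, which gives the stated volume growth. If a function $v$ takes the value $v_n$ on $D_n$, then on $D_n$
\begin{equation}\label{radial}
-\mu(D_n)\Delta v=b_n(v_n-v_{n+1})-b_{n-1}(v_{n-1}-v_n),
\end{equation}
where the last term is absent for $n=0$.

Let $g_n=\sum_{i\geq n}b_i^{-1}\approx(n+2)^{-\frac2{\sigma-1}}(\ln(n+2))^{-\beta}$. Since
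\[
\mu(D_n)g_n^\sigma\approx(n+2)^{-1}\big(\ln(n+2)\big)^{-1-\varepsilon(\sigma-1)},
\]
the sums $F_n=\sum_{i=0}^n\mu(D_i)g_i^\sigma$ increase to a finite limit $L$. Define $v_n=\sum_{i\geq n}F_i/b_i$, so that $0<v_n\leq Lg_n$. By \eqref{radial}, on $D_n$ we have $-\Delta v=g_n^\sigma\geq L^{-\sigma}v^\sigma$. Hence $u=L^{-\frac\sigma{\sigma-1}}v$ is a positive solution of \eqref{Elliptic}.
\end{proof}

\end{document}
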